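\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[teo]{Definition}
\newtheorem{Example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ha}{\mathcal H}
\newcommand{\SSS}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\mmmu}{\boldsymbol\mu}
\newcommand{\QQ}{\overline Q_T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strong compactness for the mean curvature flow action]{Fine structure and strong compactness for the mean curvature flow action functional}
\author{Claude}
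\date{Autonomous unpublished manuscript}

\begin{abstract}
Magni and R\"oger proved a compactness and lower-semicontinuity theorem for the reduced Allen--Cahn action functional in a class of evolving integral varifolds. We sharpen this theorem, in every dimension and codimension. The lower-semicontinuity inequality holds with two remainder terms, which measure the oscillation of velocity and mean curvature and the area escaping to infinity. Minimizing sequences are therefore strongly precompact. We also obtain lower semicontinuity for general convex propagation costs. The proofs rest on a structure theorem for arbitrary $L^2$-flows. The space-time area measure is rectifiable, so that the velocity is unique. The nucleation measure is singular with respect to the area measure, and the one-sided limits of the flow are integral varifolds at every time. An example shows that nucleation may nevertheless take place continuously in time.
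\end{abstract}

\maketitle

\section{Introduction}

The probability that a randomly perturbed gradient flow follows a prescribed path is governed, for small noise, by an action functional. For the stochastic Allen--Cahn equation, Kohn, Otto, Reznikoff and Vanden-Eijnden \cite{KORV} proposed a sharp interface limit of this functional. Up to a constant factor and to terms that depend only on the initial and final states, it reads
\begin{equation}\label{eq:S0}
 \SSS_0=\int_0^T\int_{\Sigma_t}\big(|v|^2+|H|^2\big)\,d\Ha^n\,dt+4\sum_i\Ha^n(\Sigma_i).
\end{equation}
Here $v$ and $H$ are the normal velocity and the mean curvature vector of hypersurfaces $\Sigma_t$ that move smoothly away from some singular times. The $\Sigma_i$ are the double interfaces created or annihilated at those times.

Mugnai and R\"oger \cite{MuRo} introduced the class of $L^2$-flows of integral varifolds and proved a lower bound for the Allen--Cahn action in two and three space dimensions. Magni and R\"oger \cite{MaRo} extended $\SSS_0$ by a duality formula to a functional $\SSS$ on $L^2$-flows. Their main result \cite[Theorem 3.1]{MaRo} is that sequences of bounded action have convergent subsequences, along which velocities and curvatures converge weakly and $\SSS$ is lower semicontinuous. They computed $\SSS$ for piecewise smooth evolutions. Later Bertini, Butt\`a and Pisante \cite{BBP} proved a large deviation upper bound in two and three space dimensions, with a coercive and lower semicontinuous rate function. Its nucleation term is the positive part of the measure
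\[
 \lambda=\partial_t\mu+\dv(v\mu)+(v\cdot H)\mu,\qquad \mu=\mu_t\otimes\mathcal L^1,
\]
where $\mu_t$ is the area measure at time $t$.

These works leave the structure of a general $L^2$-flow open. The velocity is known to be unique only where $\mu$ has a tangent plane \cite[Proposition 3.3]{MuRo}, and it is pointed out in \cite[Section 2.2]{BBP} that this set is not known to have full measure. Stuvard and Tonegawa \cite{StTo} and Tashiro \cite{Tash} obtain the tangent plane on phase boundaries, and in \cite{Tash} even $\mu\ll\Ha^{n+1}$ remains open for a flow with critical forcing. For Brakke flows, Liu and Workman \cite{LiWo} recently proved parabolic rectifiability and the existence of static planar tangent flows almost everywhere. To our knowledge it has not been decided, even for Brakke flows, whether $\lambda$ can have a part that is absolutely continuous with respect to $\mu$.

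In this paper we settle these questions and use the answers to strengthen the theorem of Magni and R\"oger. In any dimension and codimension, $\mu$ is rectifiable, $\lambda$ is singular with respect to $\mu$, and the one-sided limits $\mu_{t\pm}$ are integral for every $t$ (Theorem \ref{thm:structure}). It follows that
\[
 \SSS=\int\big(|v|^2+|H|^2\big)\,d\mu+2|\lambda|(\R^N\times[0,T])
\]
for every $L^2$-flow, with the two contributions living on disjoint sets. Our main result, Theorem \ref{thm:main}, then shows that for action-bounded sequences
\[
 \SSS(\mmmu)+\big(\text{oscillation of }(v_l,H_l)\big)+4\big(\text{area lost at infinity}\big)\le\liminf_{l\to\infty}\SSS(\mmmu^l).
\]
Convergence of the action thus forces strong convergence of velocities and curvatures, and this applies to all minimizing sequences. The theorem also gives lower semicontinuity when $|v|^2+|H|^2$ is replaced by any convex integrand that dominates $2|v\cdot H|$. We do not address the regularity of minimizers or the Gamma-convergence of the Allen--Cahn action.

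The central step is the singularity of $\lambda$. It is a parabolic relative of Brakke's perpendicularity theorem \cite[5.8]{Brak} and of Sch\"atzle's locality theorem \cite{Scha}, and as there we combine integrality with excess decay at almost every point. The quadratic decay of Menne \cite{Men13} and Sch\"atzle \cite{Scha} holds at a fixed time, without any uniformity in time. We propagate it to long parabolic cylinders by an energy estimate of the type used for Brakke flows in \cite{Brak,KaTo}. In a cylinder of radius $r$ and length $Lr^2$, an absolutely continuous part of $\lambda$ would change the area ratio by an amount of order $Lr^2$. Integrality allows only a change of order $r^2$.

Section \ref{sec:action} contains the setting, the structure theorem and the formula for $\SSS$. The main theorem is stated and proved in Section \ref{sec:cpct}, and the structure theorem is proved in Section \ref{sec:structure}. In Section \ref{sec:examples} we derive energy conservation for generalized minimizers and give two examples. The results we use from geometric measure theory are listed in the appendix.

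\subsection*{General notation}
Fix $1\le n<N$ and $T>0$, and let $Q_T=\R^N\times(0,T)$ and $\QQ=\R^N\times[0,T]$, with points $z=(x,t)$. Balls $B_r(x)$ are closed, and $B_r=B_r(0)$. We identify an $n$-plane with the orthogonal projection $P$ onto it, write $P^\perp=\mathrm{Id}-P$, and use the Hilbert--Schmidt norm. The set of $n$-planes is $G$. Integral varifolds are identified with their weight measures. Convergence of Radon measures is tested with compactly supported continuous functions, and $C^1_b$ denotes the bounded $C^1$ functions with bounded derivatives. We fix a smooth $\phi:\R\to[0,1]$ with $\phi=1$ on $(-\infty,\frac14]$ and $\phi=0$ on $[1,\infty)$, and set
\[
 \varphi_r(x)=\phi(|x|^2/r^2),\qquad c_\phi=\int_{\R^n}\phi(|y|^2)\,dy .
\]

\section{Generalized action functional and nucleation measure}\label{sec:action}

We begin with the class of evolutions introduced in \cite{MuRo}.

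\begin{Definition}\label{def:flow}
Let $\mmmu=(\mu_t)_{t\in(0,T)}$ be a measurable family of Radon measures on $\R^N$ with essentially bounded total mass, and let $\mu=\mu_t\otimes\mathcal L^1$. We call $\mmmu$ an \emph{$L^2$-flow} if the following holds. For almost all $t$ the measure $\mu_t$ is an integral $n$-varifold, with tangent planes $P(\cdot,t)$, multiplicity $\theta(\cdot,t)$ and weak mean curvature $H(\cdot,t)$, and $H\in L^2(\mu;\R^N)$. Moreover, there is a \emph{velocity} $v\in L^2(\mu;\R^N)$ such that $Pv=0$ $\mu$-almost everywhere and
\begin{equation}\label{eq:velo}
 \sup\Big\{\int(\partial_t\eta+\nabla\eta\cdot v)\,d\mu\ :\ \eta\in C^1_c(Q_T),\ |\eta|\le1\Big\}<\infty .
\end{equation}
\end{Definition}

In \cite{MaRo} only $H(\cdot,t)\in L^2(\mu_t)$ for almost all $t$ is required, but the action is infinite unless $H\in L^2(\mu)$.

We fix as initial and final data two integral $n$-varifolds $\bar\mu_0,\bar\mu_T$ of finite mass, with no condition on their first variation. By \eqref{eq:velo} the functions $t\mapsto\mu_t(\psi)$, $\psi\in C^1_c(\R^N)$, have bounded variation. Hence the essential one-sided limits $\mu_{t\pm}$ exist as finite Radon measures. We set $\mu_{0-}=\bar\mu_0$ and $\mu_{T+}=\bar\mu_T$, and \emph{always use the representative} $\mu_t=\mu_{t+}$, $t\in[0,T]$. The formula
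\begin{equation}\label{eq:sigma}
 \sigma(\eta)=\bar\mu_T(\eta(\cdot,T))-\bar\mu_0(\eta(\cdot,0))-\int(\partial_t\eta+\nabla\eta\cdot v)\,d\mu
\end{equation}
defines a finite signed measure on $\QQ$. On $Q_T$ this is \eqref{eq:velo}, and the restriction of $\sigma$ to a time slice $\R^N\times\{t\}$ is $(\mu_{t+}-\mu_{t-})\otimes\delta_t$. For $0\le t_1\le t_2\le T$ we have
\begin{equation}\label{eq:balance}
 \mu_{t_2}(\eta(\cdot,t_2))-\mu_{t_1}(\eta(\cdot,t_1))=\int_{t_1}^{t_2}\!\!\int(\partial_t\eta+\nabla\eta\cdot v)\,d\mu_t\,dt+\int_{\R^N\times(t_1,t_2]}\eta\,d\sigma .
\end{equation}
The same holds for $t_1=0$ with $\bar\mu_0$ and $[0,t_2]$ in place of $\mu_0$ and $(0,t_2]$. By a cut-off argument all $\eta\in C^1_b(\QQ)$ are admissible. The \emph{nucleation measure} and the \emph{action measure} of the flow are
\begin{equation}\label{eq:lambda}
 \lambda=\sigma+(v\cdot H)\mu,\qquad \alpha=\big(|v|^2+|H|^2\big)\mu+2|\lambda| .
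\end{equation}
Note that $\lambda=0$ for a smooth evolution attaining the data, and that always $2|\sigma|\le\alpha$.

\begin{Definition}[{\cite{MaRo}}]\label{def:action}
The \emph{action} of an $L^2$-flow is $\SSS=\SSS_++\SSS_-$, where
\[
 \SSS_\pm(\mmmu)=\sup\Big\{\pm2\sigma(\eta)+\frac12\int(1-2\eta)_+|v\mp H|^2\,d\mu\ :\ \eta\in C^1_b(\QQ),\ 0\le\eta\le1\Big\}.
\]
\end{Definition}

In codimension one the flow is coupled to an evolution of phases.

\begin{Definition}[{\cite{MaRo}}]\label{def:M}
Let $N=n+1$ and let $\Omega(0),\Omega(T)\subset\R^N$ be bounded open sets of finite perimeter. The class $\M=\M(T,\Omega(0),\Omega(T))$ consists of the pairs $(\mmmu,u)$ of an $L^2$-flow and a function $u\in C^{1/2}([0,T];L^1(\R^N))$ with values in $\{0,1\}$ such that $u(\cdot,0)=\mathcal X_{\Omega(0)}$, $u(\cdot,T)=\mathcal X_{\Omega(T)}$, $|\nabla u(\cdot,t)|\le\mu_t$ for almost all $t$, and
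\begin{equation}\label{eq:phase}
 \int_{Q_T}u\,\partial_t\eta\,dx\,dt=\int_0^T\!\!\int\eta\,v\cdot d\nabla u(\cdot,t)\,dt\qquad\text{for all }\eta\in C^1_c(Q_T).
\end{equation}
The action on $\M$ is taken with the data $\bar\mu_0=|\nabla\mathcal X_{\Omega(0)}|$ and $\bar\mu_T=|\nabla\mathcal X_{\Omega(T)}|$.
\end{Definition}

The following theorem is proved in Section \ref{sec:structure}, independently of the rest of this section and of Section \ref{sec:cpct}.

\begin{teo}\label{thm:structure}
Every $L^2$-flow has the following properties.
\begin{enumerate}
\item[(a)] The measure $\sqrt{1+|v|^2}\,\mu$ is an integral $(n+1)$-varifold in $Q_T$, with multiplicity $\theta$ and tangent planes $(P\times\{0\})\oplus\R(v,1)$. In particular $v$ is uniquely determined by $\mu$.
\item[(b)] The measures $\lambda$ and $\mu$ are mutually singular.
\item[(c)] For every $t\in[0,T]$ the measures $\mu_{t-}$ and $\mu_{t+}$ are integral $n$-varifolds.
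\end{enumerate}
\end{teo}

\begin{Remark}
The proofs of (a) and (b) are local, so these statements also hold in open sets and on the torus. Part (a) answers the question from \cite{BBP} and gives the absolute continuity left open in \cite{Tash}. An integral Brakke flow is locally an $L^2$-flow with $v=H$ and $\lambda\le0$. By (b), Brakke's inequality is therefore an equality up to a measure carried by a $\mu$-null set. Integrality is essential here: for a fixed sphere with multiplicity $1+t$ one has $\lambda=\mu/(1+t)$. That the jumps should be $n$-dimensional was remarked in \cite{MuRo} after Theorem 4.6; part (c) proves this in a precise form.
\end{Remark}

We can now compute the action of any flow. For piecewise smooth evolutions this was done in \cite[Proposition 2.4]{MaRo}, and the upper bound below is obtained as there.

\begin{prop}\label{prop:repr}
For every $L^2$-flow,
\begin{equation}\label{eq:repr}
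 \SSS_\pm(\mmmu)=\frac12\int|v\mp H|^2\,d\mu+2\lambda^\pm(\QQ),\qquad \SSS(\mmmu)=\alpha(\QQ).
\end{equation}
Let $\theta_{t\pm}$ be the multiplicity of $\mu_{t\pm}$, extended by zero, and let $\lambda^c$ be the part of $\lambda$ that charges no time slice. Then
\begin{equation}\label{eq:repr2}
 \SSS(\mmmu)=\int\big(|v|^2+|H|^2\big)\,d\mu+2\sum_{t\in[0,T]}\int|\theta_{t+}-\theta_{t-}|\,d\Ha^n+2|\lambda^c|(\QQ).
\end{equation}
\end{prop}

\begin{proof}
The expression maximized in $\SSS_\pm$ equals
\[
 \pm2\lambda(\eta)+\int\Big(\mp2\eta\,v\cdot H+\frac12(1-2\eta)_+|v\mp H|^2\Big)\,d\mu .
\]
The integrand is convex in $\eta$. Its value at $\eta=0$ is $\frac12|v\mp H|^2$, and its value at $\eta=1$ is $\mp2v\cdot H\le\frac12|v\mp H|^2$. This gives the upper bound for $\SSS_\pm$. By Theorem \ref{thm:structure}(b) there are disjoint $\mu$-null Borel sets $A_\pm$ with
\begin{equation}\label{eq:Hahn}
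 \lambda^\pm=\pm\lambda\llcorner A_\pm=\pm\sigma\llcorner A_\pm .
\end{equation}
Letting $\eta$ converge to $\mathcal X_{A_\pm}$ in $L^1(\alpha)$ we obtain equality, and \eqref{eq:repr} follows. Formula \eqref{eq:repr2} is then a consequence of Theorem \ref{thm:structure}(c).
\end{proof}

The first two terms in \eqref{eq:repr2} form the functional \eqref{eq:S0}, with multiplicities. The third term can be positive, see Example \ref{ex:cantor}. Since $\SSS_+-\SSS_-=2\sigma(\QQ)$, we also obtain
\[
 \int|v-H|^2\,d\mu+4\lambda^+(\QQ)=\SSS(\mmmu)+2\bar\mu_T(\R^N)-2\bar\mu_0(\R^N).
\]
Thus $\SSS$ and the time-asymmetric action of the form used in \cite{BBP} have the same minimizers.

\section{Compactness and refined lower semicontinuity for action-bounded sequences}\label{sec:cpct}

We now state the main result. The symbols $a,b\in\R^N$ stand for values of the velocity and of the mean curvature, and an index $l$ marks the objects that belong to $\mmmu^l$.

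\begin{teo}\label{thm:main}
Let $1\le n<N$, and let $(\mmmu^l)_{l\in\N}$ be $L^2$-flows in $\R^N$ with fixed data $\bar\mu_0,\bar\mu_T$ and $\SSS(\mmmu^l)\le\Lambda$. Then there are a subsequence (not relabeled), an $L^2$-flow $\mmmu$, and a measurable family of probability measures $Y_z$ on $\R^N\times\R^N$ with barycenters $(v(z),H(z))$, such that the following holds.
\begin{enumerate}
\item[(i)] The measure $\mu_t$ is an integral varifold for every $t\in[0,T]$. We have $\mu^l_t\to\mu_t$ as Radon measures for all but countably many $t$, and as varifolds for almost all $t$. Moreover
\begin{equation}\label{eq:young}
 \int\psi(z,P_l,v_l,H_l)\,d\mu^l\to\iint\psi(z,P(z),a,b)\,dY_z(a,b)\,d\mu(z)
\end{equation}
for all continuous $\psi$ on $\QQ\times G\times\R^{2N}$ that have compact support in $z$ and satisfy $|\psi|\le C(1+|a|+|b|)^p$ for some $p<2$.

\item[(ii)] With $m_\infty=\lim_{R\to\infty}\limsup_{l\to\infty}\sup_t\mu^l_t(\R^N\setminus B_R)$ we have
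\begin{equation}\label{eq:lsc}
 \SSS(\mmmu)+\iint\big(|a-v|^2+|b-H|^2\big)\,dY_z\,d\mu+4m_\infty\le\liminf_{l\to\infty}\SSS(\mmmu^l).
\end{equation}

\item[(iii)] Let $\kappa_\pm\ge0$, and let $f:\QQ\times G\times\R^{2N}\to[0,\infty]$ be lower semicontinuous and convex in $(a,b)$, with $f\ge\max\{-\kappa_+a\cdot b,\ \kappa_-a\cdot b\}$. Then the functional
\[
 \mathcal F(\mmmu)=\int f(z,P,v,H)\,d\mu+\kappa_+\lambda^+(\QQ)+\kappa_-\lambda^-(\QQ)
\]
satisfies $\mathcal F(\mmmu)\le\liminf_{l\to\infty}\mathcal F(\mmmu^l)$.

\item[(iv)] If $\SSS(\mmmu^l)\to\SSS(\mmmu)$, then $m_\infty=0$ and the convergence is strong:
\begin{equation}\label{eq:strong}
 \int\psi(z,P_l,v_l,H_l)\,d\mu^l\to\int\psi(z,P,v,H)\,d\mu
\end{equation}
for all continuous $\psi$ with $|\psi|\le C(1+|a|+|b|)^p$, $p<2$. If in addition $\lambda=0$, then $p=2$ is allowed. In particular $\sqrt{1+|v_l|^2}\,\mu^l\to\sqrt{1+|v|^2}\,\mu$ as integral $(n+1)$-varifolds.

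\item[(v)] If $N=n+1$ and $(\mmmu^l,u^l)\in\M$, then there is $u$ with $(\mmmu,u)\in\M$ and $u^l\to u$ in $C^0([0,T];L^1_{\rm loc}(\R^N))$. If $m_\infty=0$, the convergence holds in $C^0([0,T];L^1(\R^N))$.
\end{enumerate}
In particular, if $\M$ is not empty then $\SSS$ attains its minimum on $\M$, and every minimizing sequence has a subsequence that converges to a minimizer in the strong sense of {\rm(iv)}, with $u^l\to u$ in $C^0([0,T];L^1(\R^N))$.
\end{teo}

\begin{Remark}
For $N=n+1$, parts (i) and (v) together with \eqref{eq:lsc} without its two remainder terms give \cite[Theorem 3.1]{MaRo}, up to one correction. There the phases are asserted to converge in $L^1$ on the whole space for every action-bounded sequence. Example \ref{ex:escape} shows that this fails in general, and also that the constant $4$ in \eqref{eq:lsc} is optimal.

Part (iii) covers the action of \cite{BBP}, for which $f=|a-b|^2$, $\kappa_+=4$, $\kappa_-=0$. It also covers functionals such as $\int\max\{|v|,|H|\}^2\,d\mu+|\lambda|(\QQ)$, whose integrand is not convex in the weakly converging quantities $(v,H,\sigma)$.
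\end{Remark}

The rest of this section is devoted to the proof. The extraction of a limit follows \cite{MuRo,MaRo}, with Young measures in place of the measure-function pairs of \cite{Hutc}. We first pass to a subsequence along which $\SSS(\mmmu^l)$ converges to its lower limit. By Proposition \ref{prop:repr} and \eqref{eq:balance} with $\eta=1$,
\begin{equation}\label{eq:bounds}
 2|\sigma_l|(\QQ)\le\alpha_l(\QQ)\le\Lambda,\qquad \sup_t\mu^l_t(\R^N)\le M:=\bar\mu_0(\R^N)+\Lambda/2 .
\end{equation}

\begin{prop}\label{prop:limit}
There are a subsequence, an $L^2$-flow $\mmmu$ and a family $Y_z$ with barycenters $(v,H)$ for which {\rm(i)} holds. Moreover $\sigma_l\to\sigma$ as Radon measures on $\QQ$.
\end{prop}

\begin{proof}
For $\psi\in C^1_c(\R^N)$, \eqref{eq:balance} and \eqref{eq:bounds} bound the pointwise variation of $t\mapsto\mu^l_t(\psi)$ by $\frac12\Lambda\|\psi\|_\infty+(TM\Lambda)^{1/2}\|\nabla\psi\|_\infty$. We apply Helly's theorem for a countable dense family of such $\psi$ and find a subsequence with $\mu^l_t\to\tilde\mu_t$ for every $t$. The map $t\mapsto\tilde\mu_t$ is continuous outside a countable set, so it agrees with its right continuous representative $\mu_t$ outside that set.

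Let $W_l(t)=\int|H_l|^2\,d\mu^l_t$. By Fatou's lemma, $\liminf_lW_l(t)<\infty$ for almost all $t$. For such $t$ Allard's theorem (A1) shows that $\tilde\mu_t$ is integral and that every subsequence with bounded $W_l(t)$ converges to $\tilde\mu_t$ as varifolds. Hence for $\psi\in C^0_c(\R^N\times G)$ and $K>0$,
\[
 \mathcal X_{\{W_l\le K\}}(t)\,\Big|\int\psi(x,P_l)\,d\mu^l_t-\int\psi(x,P)\,d\mu_t\Big|\to0\qquad\text{for almost all }t .
\]
Since $\mathcal L^1(\{W_l>K\})\le\Lambda/K$, the difference of the two integrals tends to zero in measure. A diagonal subsequence therefore converges as varifolds for almost all $t$.

Let $\Gamma_l$ be the image of $\mu^l$ under $z\mapsto(z,P_l,v_l,H_l)$. We may assume that $\Gamma_l\to\Gamma$ as Radon measures on $\QQ\times G\times\R^{2N}$. Because $\int(|a|^2+|b|^2)\,d\Gamma_l\le\Lambda$, the limit obeys the same bound and the convergence extends to the test functions in (i). Testing with functions that do not depend on $(a,b)$, we see that the marginal of $\Gamma$ on $\QQ\times G$ is the image of $\mu$ under $z\mapsto(z,P(z))$. Disintegration gives $Y_z$ and \eqref{eq:young}.

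Define $(v,H)$ as the barycenter of $Y_z$, so that $v,H\in L^2(\mu)$ by Jensen's inequality. By \eqref{eq:young} we can pass to the limit in
\[
 \int X\cdot P_lv_l\,d\mu^l=0,\qquad\int\big(\dv_{P_l}X+H_l\cdot X\big)\,d\mu^l=0,\qquad X\in C^1_c(Q_T;\R^N).
\]
Thus $Pv=0$, and $H(\cdot,t)$ is the weak mean curvature of $\mu_t$ for almost all $t$. We can also pass to the limit in \eqref{eq:sigma} for $\eta\in C^1_c(\QQ)$. With \eqref{eq:bounds} this gives \eqref{eq:velo} and $\sigma_l\to\sigma$. So $\mmmu$ is an $L^2$-flow, and $\mu_t$ is integral for every $t$ by Theorem \ref{thm:structure}(c).
\end{proof}

The measures $\lambda_l$ need not converge to $\lambda$, since $v_l\cdot H_l$ is a product of weakly converging terms. The singularity of $\lambda$ lets us work with $\sigma_l$ instead.

\begin{prop}\label{prop:local}
Let $f,\kappa_\pm$ be as in {\rm(iii)}. Suppose that along a subsequence the measures
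\[
 \beta_l=f(z,P_l,v_l,H_l)\,\mu^l+\kappa_+\lambda_l^++\kappa_-\lambda_l^-
\]
have bounded mass and converge to $\beta$ on $\QQ$. Then
\[
 \beta\ge\Big(\int f(z,P(z),a,b)\,dY_z\Big)\mu+\kappa_+\lambda^++\kappa_-\lambda^- .
\]
\end{prop}

\begin{proof}
The function $f$ is an increasing limit of nonnegative functions in $C^0_c$, so \eqref{eq:young} gives $\beta\ge(\int f\,dY_z)\mu$. The lower bound on $f$ and $\sigma_l=\lambda_l-(v_l\cdot H_l)\mu^l$ give $\beta_l\ge\pm\kappa_\pm\sigma_l$, and hence $\beta\ge\pm\kappa_\pm\sigma$. We use these two inequalities on the $\mu$-null sets $A_\pm$ from \eqref{eq:Hahn}, and the first inequality on the complement of $A_+\cup A_-$.
\end{proof}

Next we estimate the area far from the origin. Let $\chi_R=1-\varphi_R$.

\begin{prop}\label{prop:tail}
There is a function $\omega$ with $\omega(R)\to0$ as $R\to\infty$ such that for all $l$
\[
 4\sup_t\mu^l_t(\chi_R)\le\alpha_l(\chi_R)+\omega(R).
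\]
\end{prop}

\begin{proof}
We apply \eqref{eq:balance} with $\eta=\chi_R$ on $[0,t]$ and on $(t,T]$. Adding the two resulting upper bounds for $\mu^l_t(\chi_R)$ gives
\[
 2\mu^l_t(\chi_R)\le\bar\mu_0(\chi_R)+\bar\mu_T(\chi_R)+|\sigma_l|(\chi_R)+CR^{-1}(TM\Lambda)^{1/2}.
\]
The claim follows from $2|\sigma_l|\le\alpha_l$.
\end{proof}

\begin{prop}\label{prop:phases}
After passing to a further subsequence, {\rm(v)} holds.
\end{prop}

\begin{proof}
By \eqref{eq:phase}, for every continuous $\chi:\R^N\to[0,1]$ and $t_1<t_2$,
\begin{equation}\label{eq:hoelder}
 \int\chi\,|u^l(\cdot,t_2)-u^l(\cdot,t_1)|\,dx\le\int_{t_1}^{t_2}\!\!\int\chi|v_l|\,d\mu^l_t\,dt\le\Big(\Lambda(t_2-t_1)\sup_t\mu^l_t(\chi)\Big)^{1/2}.
\end{equation}
Also $|\nabla u^l(\cdot,t)|(\R^N)\le M$, first for almost all $t$ and then by lower semicontinuity for all $t$. The Arzel\`a--Ascoli theorem gives a subsequence with $u^l\to u$ in $C^0([0,T];L^1_{\rm loc})$. The limit takes values in $\{0,1\}$, attains the data, lies in $C^{1/2}([0,T];L^1)$, and satisfies $|\nabla u(\cdot,t)|\le\mu_t$ for almost all $t$. If $m_\infty=0$, then \eqref{eq:hoelder} with $\chi=\chi_R$ and $t_1=0$ shows that the convergence is global.

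It remains to prove \eqref{eq:phase}. From $|\partial_tu^l|\le|v_l|\mu^l$ and \eqref{eq:young} we get $|\partial_tu|\le(\int|a|\,dY_z)\mu$. So $u\in BV(Q_T)$, and its space-time perimeter measure $\Ha^{n+1}\llcorner\partial^*\{u=1\}$ is absolutely continuous with respect to $\mu$. By Theorem \ref{thm:structure}(a) and (A5), the tangent plane of $\partial^*\{u=1\}$ coincides almost everywhere with that of $\mu$, and therefore contains $(v,1)$. Hence $\partial_tu+v\cdot\nabla u=0$ as measures, which is \eqref{eq:phase}.
\end{proof}

The use of space-time tangent planes in the last step goes back to \cite{MuRo}. For this step one could also appeal to \cite[Theorem 1.2]{Tash}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (v) have been proved. For (iii) we choose a subsequence that realizes the lower limit, which we may assume finite, and apply Proposition \ref{prop:local} and Jensen's inequality.

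For (ii) we may assume that $\alpha_l\to\beta$. Proposition \ref{prop:local} with $f=|a|^2+|b|^2$ and $\kappa_\pm=2$ gives
\[
 \beta(\QQ)\ge\SSS(\mmmu)+\iint\big(|a-v|^2+|b-H|^2\big)\,dY_z\,d\mu .
\]
By Proposition \ref{prop:tail},
\[
 \SSS(\mmmu^l)=\alpha_l(\varphi_R)+\alpha_l(\chi_R)\ge\alpha_l(\varphi_R)+4\sup_t\mu^l_t(\R^N\setminus B_R)-\omega(R).
\]
We let $l\to\infty$ and then $R\to\infty$, and obtain \eqref{eq:lsc}.

Under the assumption of (iv), \eqref{eq:lsc} shows that $m_\infty=0$ and that $Y_z$ is the Dirac mass at $(v(z),H(z))$. For $0\le p<2$, H\"older's inequality bounds the contribution of $\{|x|>R\}$ to the left side of \eqref{eq:strong} by $C\mu^l(\{|x|>R\})^{1-p/2}$. So \eqref{eq:strong} follows from \eqref{eq:young}. If $\lambda=0$, then
\[
 \limsup_{l\to\infty}\int\big(|v_l|^2+|H_l|^2\big)\,d\mu^l\le\SSS(\mmmu)=\int\big(|v|^2+|H|^2\big)\,d\mu .
\]
The second moments of the narrowly convergent measures $\Gamma_l$ thus converge, which extends \eqref{eq:strong} to $p=2$. The convergence of the space-time varifolds follows from Theorem \ref{thm:structure}(a) and \eqref{eq:strong} with $p=1$.

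Finally, the limit of a minimizing sequence in $\M$ belongs to $\M$ by (v) and is a minimizer by (ii). Hence the actions converge and (iv) applies.
\end{proof}

\section{Fine structure of $L^2$-flows}\label{sec:structure}

In this section we prove Theorem \ref{thm:structure} for a fixed $L^2$-flow with velocity $v$.

\subsection{Space-time tangent planes}
Write $\lambda=q\mu+\lambda^s$ with $\lambda^s\perp\mu$, and for $\gamma\in\{1,2\}$ let
\[
 C^\gamma_r(x,t)=B_r(x)\times[t-r^\gamma,t+r^\gamma].
\]
We call $z_0=(x_0,t_0)\in Q_T$ a \emph{good point} if, with $v_0,H_0,q_0$ denoting the values at $z_0$, the following holds. The measure $\mu_{t_0}$ has at $x_0$ a tangent plane $P_0$ with multiplicity $\theta_0\in\N$, we have $P_0v_0=0$, and for $\gamma=1,2$
\begin{equation}\label{eq:lebesgue}
 \int_{C^\gamma_r(z_0)}\big(|v-v_0|^2+|H-H_0|^2+|q-q_0|\big)\,d\mu+|\lambda^s|(C^\gamma_r(z_0))=o\big(\mu(C^\gamma_r(z_0))\big)
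\end{equation}
as $r\to0$. By (A6), $\mu$-almost every point is good. When working at a good point we translate it to the origin.

\begin{prop}\label{prop:blowup}
Let $z_0=0$ be a good point and $\gamma\in\{1,2\}$. Then $\mu(C^\gamma_r)=O(r^{n+\gamma})$, and for all $L>0$ and $\psi\in C^0_c(\R^N)$
\begin{equation}\label{eq:blowup}
 \lim_{r\to0}\ \sup_{|t|\le Lr^\gamma}\Big|r^{-n}\int\psi\Big(\frac{x-tv_0}{r}\Big)\,d\mu_t-\theta_0\int_{P_0}\psi\,d\Ha^n\Big|=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi\in C^1_c(\R^N)$ and $\eta(x,t)=\psi((x-tv_0)/r)$, so that $\partial_t\eta+\nabla\eta\cdot v=\nabla\eta\cdot(v-v_0)$. For $r\le1$, the part of the support of $\eta$ with $|t|\le Lr^\gamma$ lies in $C^\gamma_{Kr}$, where $K=K(\psi,L,v_0)\ge2$. By \eqref{eq:lebesgue} we have $|\sigma|(C^\gamma_r)=O(\mu(C^\gamma_r))$. Thus \eqref{eq:balance} gives, uniformly for $|t|\le Lr^\gamma$,
\begin{equation}\label{eq:transport}
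 \big|\mu_t(\eta(\cdot,t))-\mu_0(\eta(\cdot,0))\big|\le\frac Cr\int_{C^\gamma_{Kr}}|v-v_0|\,d\mu+C|\sigma|(C^\gamma_{Kr})=o\big(r^{-\gamma}\mu(C^\gamma_{Kr})\big).
\end{equation}
Choose $L=1$ and $\psi\ge0$ with $\psi=1$ on $B_{1+|v_0|}$, and integrate in $t$. As $\mu_0(\eta(\cdot,0))=O(r^n)$, the function $g(r)=r^{-n-\gamma}\mu(C^\gamma_r)$ satisfies $g(r)\le C+\frac12g(Kr)$ for all $r\le r_0$, with some $r_0>0$. Since $g$ is bounded on $[r_0,Kr_0]$, iteration shows that it is bounded on $(0,r_0]$.

The right side of \eqref{eq:transport} is therefore $o(r^n)$ for every $\psi$ and $L$. This gives \eqref{eq:blowup} for $\psi\in C^1_c$, and by approximation for $\psi\in C^0_c$.
\end{proof}

For $\gamma=2$ this extends to $L^2$-flows the statement of \cite{LiWo} that almost every tangent flow is a static plane.

\begin{proof}[Proof of Theorem \ref{thm:structure}(a)]
At a good point $z_0=0$, \eqref{eq:blowup} with $\gamma=1$ and dominated convergence give, for $\eta\in C^0_c(\R^{N+1})$,
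\[
 r^{-n-1}\int\eta(z/r)\,d\mu\to\theta_0\int_\R\int_{P_0}\eta(y+tv_0,t)\,d\Ha^n(y)\,dt=\frac{\theta_0}{\sqrt{1+|v_0|^2}}\int_{\Pi}\eta\,d\Ha^{n+1},
\]
where $\Pi=(P_0\times\{0\})\oplus\R(v_0,1)$. We used $P_0v_0=0$ to compute the Jacobian. By (A5), $\mu$ is rectifiable with these tangent planes and multiplicities. Finally, $v_0$ is the only vector normal to $P_0$ with $(v_0,1)\in\Pi$.
\end{proof}

\subsection{Singularity of the nucleation measure}
We first record that at a fixed time the area ratios approach an integer at a quadratic rate.

\begin{lemma}\label{lem:static}
Let $\nu$ be an integral $n$-varifold with multiplicity $\theta$ and weak mean curvature $H\in L^2(\nu)$. Then for $\nu$-almost all $x$,
\[
 \nu(\varphi_r(\cdot-x))=\theta(x)c_\phi r^n+O(r^{n+2})\qquad\text{as }r\to0 .
\]
\end{lemma}

\begin{proof}
Let $x=0$ be a point at which the tangent plane exists, (A3) holds, and $\int_{B_r}|H|^2\,d\nu=O(r^n)$. Then $\int_{B_r}|P(y)^\perp y|^2\,d\nu(y)=O(r^{n+4})$. The first variation formula for the field $\varphi_r(y)y$ and (A2) give
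\[
 \frac{d}{dr}\big(r^{-n}\nu(\varphi_r)\big)=r^{-n-1}\int\Big(\varphi_r\,H\cdot P^\perp y-2\phi'\Big(\frac{|y|^2}{r^2}\Big)\frac{|P^\perp y|^2}{r^2}\Big)\,d\nu=O(r).
\]
We integrate from $0$ to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(b)]
We have to show that $q=0$ $\mu$-almost everywhere. For $k,j\in\N$ consider the Borel set
\[
 A_{k,j}=\big\{(x,t)\in Q_T:\ |\mu_t(\varphi_r(\cdot-x))-kc_\phi r^n|\le jr^{n+2}\ \text{ for all }0<r\le1/j\big\}.
\]
By Lemma \ref{lem:static} these sets cover $\mu$-almost all of $Q_T$. In view of (A3), (A6) and Proposition \ref{prop:blowup}, it suffices to prove $q_0=0$ at a good point $z_0=0$ that belongs to some $A=A_{k,j}$ and satisfies
\begin{equation}\label{eq:point}
 \mu(C^2_r\setminus A)=o(r^{n+2}),\qquad\int_{B_r}|P_0^\perp x|^2\,d\mu_0=O(r^{n+4}).
\end{equation}

Fix $L\ge1$. Below, the positive constants $C,c$ may depend on $z_0$ and $j$, but \emph{not on $L$ or $r$}. All estimates hold for $r\le r_0(L)$, and $o(\cdot)$ refers to $r\to0$ with $L$ fixed. Set
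\[
 y=x-tv_0,\qquad h=P_0^\perp y,\qquad I=(0,2Lr^2],\qquad D_s=\{(x,t):\ t\in I,\ |y|\le sr\}.
\]
Proposition \ref{prop:blowup} with $\gamma=2$ gives
\begin{equation}\label{eq:mass}
 cr^n\le\mu_t(\{|y|\le r/4\})\le\mu_t(\{|y|\le8r\})\le Cr^n\qquad\text{for }t\in I .
\end{equation}
Since $D_8\subset C^2_{Kr}$ for some $K=K(L)$, it gives with \eqref{eq:lebesgue} and $s_0=q_0-v_0\cdot H_0$ also
\begin{equation}\label{eq:small}
 \int_{D_8}\big(|v-v_0|^2+|H-H_0|^2\big)\,d\mu+|\lambda-q_0\mu|(D_8)+|\sigma-s_0\mu|(D_8)=o(r^{n+2}).
\end{equation}
In particular $\int_{D_8}|H|^2\,d\mu\le CLr^{n+2}$.

\smallskip
\emph{Step 1: height.} Let $\zeta=\varphi_{8r}(y)$ and $F^*=\sup_{t\in I}\int\zeta^2|h|^2\,d\mu_t$. The function $\eta=\zeta^2|h|^2$ depends only on $y$ and satisfies $\eta\le Cr^2$ and $|\nabla\eta|\le C\zeta|h|$. By \eqref{eq:balance}, \eqref{eq:point} and \eqref{eq:small},
\begin{align*}
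 F^*&\le Cr^{n+4}+C\int_{D_8}\zeta|h|\,|v-v_0|\,d\mu+|s_0|\int_{D_8}\eta\,d\mu+Cr^2|\sigma-s_0\mu|(D_8)\\
 &\le Cr^{n+4}+(Lr^2F^*)^{1/2}\,o(r^{(n+2)/2})+2|s_0|Lr^2F^*+o(r^{n+4}).
\end{align*}
Absorbing $F^*$ we find $F^*\le Cr^{n+4}$. Hence
\begin{equation}\label{eq:height}
 \int_{D_4}|h|^2\,d\mu\le CLr^{n+6}.
\end{equation}

\smallskip
\emph{Step 2: tilt.} This is the Caccioppoli inequality of \cite[5.5]{Brak}. We have $\dv_Ph=\frac12|P-P_0|^2$ and $|Ph|\le|P-P_0||h|$. The first variation formula for the field $\varphi_{4r}(y)^2h$ and Young's inequality therefore give, for almost all $t\in I$,
\[
 \int_{\{|y|\le2r\}}|P-P_0|^2\,d\mu_t\le C\int_{\{|y|\le4r\}}\big(r^{-2}|h|^2+r^2|H|^2\big)\,d\mu_t .
\]
Integrating over $I$ we obtain
\begin{equation}\label{eq:tilt}
 \int_{D_2}|P-P_0|^2\,d\mu\le CLr^{n+4}.
\end{equation}

\smallskip
\emph{Step 3: a second point of $A$.} By \eqref{eq:mass}, the set $D_{1/4}\cap\{t\ge Lr^2\}$ has $\mu$-measure at least $cLr^{n+2}$. By \eqref{eq:point}, \eqref{eq:height} and Chebyshev's inequality it contains a point $(x_1,t_1)\in A$ with $|h(x_1,t_1)|\le Cr^2$. The vector $e=x_1-t_1v_0$ then satisfies
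\[
 |e|\le r/4,\qquad|P_0^\perp e|\le Cr^2 .
\]
We join the origin to $(x_1,t_1)$ with the constant velocity $w=v_0+e/t_1$, and now set
\[
 \eta(x,t)=\varphi_r(x-tw)=\varphi_r\big(y-(t/t_1)e\big),\qquad E=\R^N\times(0,t_1].
\]
Within $E$, the function $\eta$ is supported in $D_2$ and equals $1$ on $D_{1/4}$. Since $\varphi_r$ is radial and $P^\perp=P_0^\perp+(P_0-P)$, we have on $E\cap D_2$
\[
 |P^\perp\nabla\eta|\le\frac C{r^2}\big(|h|+r^2+r|P-P_0|\big),\qquad|P^\perp(v-w)|\le|v-v_0|+\frac{C}{Lr^2}\big(r^2+r|P-P_0|\big).
\]
By \eqref{eq:mass}--\eqref{eq:tilt} it follows that
\begin{equation}\label{eq:two}
 \int_E|P^\perp\nabla\eta-\eta H|^2\,d\mu\le CLr^{n+2},\qquad\int_{E\cap D_2}|P^\perp(v-w)|^2\,d\mu\le\frac CL\,r^{n+2}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Because $Pv=0$,
\[
 \partial_t\eta+\nabla\eta\cdot v=\nabla\eta\cdot(v-w)=P^\perp\nabla\eta\cdot P^\perp(v-w)-\dv_P(\eta w).
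\]
We insert this in \eqref{eq:balance} and use the first variation formula, \eqref{eq:lambda} and $H=P^\perp H$. The result is
\[
 \mu_{t_1}(\varphi_r(\cdot-x_1))-\mu_0(\varphi_r)=\int_E\eta\,d\lambda+\int_E\big(P^\perp\nabla\eta-\eta H\big)\cdot P^\perp(v-w)\,d\mu .
\]
Both end points lie in $A_{k,j}$, so the left side is at most $2jr^{n+2}$ in absolute value. By \eqref{eq:two} the last integral is at most $Cr^{n+2}$ in absolute value; note that the powers of $L$ cancel. On the other hand, \eqref{eq:small} and \eqref{eq:mass} give
\[
 \Big|\int_E\eta\,d\lambda\Big|\ge|q_0|\int_E\eta\,d\mu-o(r^{n+2})\ge c|q_0|Lr^{n+2}-o(r^{n+2}).
\]
Letting $r\to0$ we obtain $|q_0|\le C/L$. As $L$ was arbitrary, $q_0=0$.
\end{proof}

\subsection{One-sided limits}
Here no curvature bound is available at the time under consideration. We replace it by Huisken's monotonicity formula \cite{Huis}, applied to the time-reversed flow.

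\begin{proof}[Proof of Theorem \ref{thm:structure}(c)]
The class of $L^2$-flows is invariant under time reversal. It thus suffices to consider $\nu=\mu_{t_0+}\ne0$ with $t_0<T$, and we translate $t_0$ to $0$. For small $\delta>0$ let $\alpha_\delta(B)=\alpha(B\times(0,\delta])$, so that $\alpha_\delta(\R^N)\to0$ as $\delta\to0$. Set
\[
 \rho_\tau(y)=(4\pi\tau)^{-n/2}e^{-|y|^2/4\tau},\qquad g_x(\tau)=\int\rho_\tau(y-x)\,d\nu(y),
\]
\[
 \eps_\delta(x)=\sup_{r>0}\frac{\alpha_\delta(B_r(x))}{\nu(B_r(x))}+\int_{\R^N\times(0,\delta]}\frac{\rho_{2t}(y-x)}{g_x(2t)}\,d\alpha(y,t).
\]

\emph{Step 1: choice of the point.} Divide $\R^N$ into cubes $D$ of side $\sqrt\tau$. For $x\in D$ we have $g_x(\tau)\ge c\tau^{-n/2}\nu(D)$. Summing over the cubes gives
\[
 \int\frac{\rho_\tau(y-x)}{g_x(\tau)}\,d\nu(x)\le C\qquad\text{for all }y,\tau .
\]
So the second term in $\eps_\delta$ tends to zero in $L^1(\nu)$. The first tends to zero in $\nu$-measure by the maximal inequality in (A6). As $\eps_\delta$ is monotone in $\delta$, we have $\eps_\delta(x)\to0$ for $\nu$-almost all $x$. Moreover, for $\nu$-almost all $x$ we have $\liminf_{r\to0}r^{-N}\nu(B_r(x))>0$, and hence
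\begin{equation}\label{eq:doubling}
 \nu(B_{2r}(x))\le4^{N+1}\nu(B_{r/2}(x))\qquad\text{for a sequence }r\to0 .
\end{equation}
We fix a point with both properties, translate it to $0$, and drop $x$ from the notation. From now on constants may depend on this point, and $\delta$ is so small that $\eps_\delta<1$.

\smallskip
\emph{Step 2: upper density bound.} The function $\eta(y,t)=\rho_{\tau+t}(y)$ satisfies $\partial_t\eta=\dv_P\nabla\eta+|P^\perp\nabla\eta|^2/\eta$ for every $P\in G$. Furthermore
\[
 \frac{|P^\perp\nabla\eta|^2}{\eta}+P^\perp\nabla\eta\cdot(v-H)-\eta\,v\cdot H\ge-\frac\eta4|v+H|^2 .
\]
Thus \eqref{eq:balance}, the first variation formula and (A2) give
\[
 g(\tau)\le\mu_\delta(\rho_{\tau+\delta})+\frac12\int_{\R^N\times(0,\delta]}\rho_{\tau+t}(y)\,d\alpha(y,t).
\]
We have $\rho_{\tau+t}\le2^{n/2}\rho_{2\max\{\tau,t\}}$. We estimate the region $t\le\tau$ by the first term of $\eps_\delta$, using that the superlevel sets of $\rho_{2\tau}$ are balls, and the region $t>\tau$ by the second term. With $g^*(\tau)=\sup_{\tau'\ge\tau}g(\tau')<\infty$ this yields
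\begin{equation}\label{eq:mono}
 g(\tau)\le\mu_\delta(\rho_{\tau+\delta})+2^{n/2}\eps_\delta\,g^*(\tau).
\end{equation}
Fixing $\delta$ with $2^{n/2}\eps_\delta\le\frac12$ we get $g^*(\tau)\le C\delta^{-n/2}+\frac12g^*(\tau)$. So $g$ is bounded, and $\nu(B_r)\le Cr^n$ for all $r>0$.

\smallskip
\emph{Step 3: comparison with later times.} Let $r\ge\sqrt\delta$ and $M^*=\sup_{0<t\le\delta}\mu_t(\varphi_{2r}^2)$. By \eqref{eq:balance},
\[
 M^*\le\nu(B_{2r})+Cr^{-1}(\delta M^*)^{1/2}\alpha_\delta(B_{2r})^{1/2}+\alpha_\delta(B_{2r}).
\]
Since $\alpha_\delta(B_{2r})\le\nu(B_{2r})$, it follows that
\begin{equation}\label{eq:later}
 \mu_t(B_r)\le C\nu(B_{2r})\le Cr^n\qquad\text{for }0<t\le\delta,\ r\ge\sqrt\delta .
\end{equation}
Using this in \eqref{eq:balance} we obtain, for $\psi\in C^1$ with support in $B_R$, $R\ge1$, and for small $r$,
\begin{equation}\label{eq:compare}
 \big|\mu_t(\psi(\cdot/r))-\nu(\psi(\cdot/r))\big|\le C(\psi)\,\eps_{r^2}^{1/2}\,\nu(B_{2Rr})\qquad\text{for }0<t\le r^2 .
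\end{equation}
Also, since $\alpha_{r^2}(B_r)<\nu(B_r)$, there is $t_r\in(0,r^2)$ such that $\mu_{t_r}$ is an integral varifold with weak mean curvature and
\begin{equation}\label{eq:slice}
 r^2\int_{B_r}|H|^2\,d\mu_{t_r}\le\nu(B_r).
\end{equation}

\smallskip
\emph{Step 4: the density exists and is positive.} Apply \eqref{eq:compare} with $r=\sqrt\delta$ and $\psi=\rho_1\varphi_R$. By \eqref{eq:later} the Gaussian tails are small for large $R$, uniformly in $\delta$. Hence $\mu_\delta(\rho_\delta)-g(\delta)\to0$ as $\delta\to0$. Letting $\tau\to0$ and then $\delta\to0$ in \eqref{eq:mono}, we find that $\limsup_{\tau\to0}g(\tau)\le\liminf_{\delta\to0}g(\delta)$. So $\Theta=\lim_{\tau\to0}g(\tau)$ exists and is finite. Karamata's Tauberian theorem \cite[XIII.5]{Fell}, applied to $s\mapsto\nu(B_{\sqrt s})$, shows that $\Theta$ is the $n$-dimensional density of $\nu$ at $0$.

Now let $r$ be small and as in \eqref{eq:doubling}, and put $m=\nu(B_{r/2})$. By \eqref{eq:later} and \eqref{eq:compare} we have $\mu_{t_r}(B_r)\le Cm$ and $\mu_{t_r}(\varphi_r)\ge m/2$. H\"older's inequality, the Sobolev inequality (A4) and \eqref{eq:slice} give
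\[
 \frac m2\le Cm^{1/n}\int\big(|\nabla\varphi_r|+\varphi_r|H|\big)\,d\mu_{t_r}\le\frac{Cm^{1+1/n}}r .
\]
Thus $m\ge cr^n$, and $\Theta>0$.

\smallskip
\emph{Step 5: integrality.} By Preiss's theorem (A5), $\nu$ is rectifiable. So we may assume in addition that $\nu$ has at our point a tangent plane $P_0$ with multiplicity $\Theta$. By \eqref{eq:compare}, the varifolds $\mu_{t_r}$ dilated by $1/r$ converge as measures to $\Theta\Ha^n\llcorner P_0$. By \eqref{eq:later} and \eqref{eq:slice} their masses and first variations are bounded in the open unit ball. Allard's theorem (A1) gives $\Theta\in\N$.
\end{proof}

\section{Energy conservation and examples}\label{sec:examples}

\subsection{Energy conservation}
Magni and R\"oger derived a conservation law for smooth stationary points by reparametrizing time \cite[Proposition 5.1]{MaRo}. With formula \eqref{eq:repr} their argument applies to generalized minimizers.

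\begin{prop}
If $(\mmmu,u)$ minimizes $\SSS$ in $\M$, then $t\mapsto\int(|v|^2-|H|^2)\,d\mu_t$ is constant almost everywhere.
\end{prop}

\begin{proof}
Let $\xi\in C^\infty_c((0,T))$, and for small $|\eps|$ assign $\mu_t$ and $u(\cdot,t)$ to the time $t+\eps\xi(t)$. The new pair belongs to $\M$. Its velocity is $v/(1+\eps\xi')$, and its nucleation measure is the image of $\lambda$ under the change of time. By \eqref{eq:repr} its action is
\[
 \int\Big(\frac{|v|^2}{1+\eps\xi'}+(1+\eps\xi')|H|^2\Big)\,d\mu+2|\lambda|(\QQ).
\]
Differentiating at $\eps=0$ gives $\int\xi'(|v|^2-|H|^2)\,d\mu=0$.
\end{proof}

\subsection{Two examples}
The first example concerns the loss of area at infinity.

\begin{Example}\label{ex:escape}
Let $N=n+1$ and $\Omega(0)=\Omega(T)=\emptyset$. Let $u^l(\cdot,t)$ be the characteristic function of the ball with center $le_1$ and radius $\sqrt{2n\min\{t,T-t\}}$, and let $\mu^l_t$ be its perimeter measure. Then $\lambda_l=0$, with $v_l=-H_l$ for $t<T/2$ and $v_l=H_l$ for $t>T/2$. So $\SSS(\mmmu^l)$ is twice the total variation of the area, that is,
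\[
 \SSS(\mmmu^l)=4\mu^l_{T/2}(\R^N)=4m_\infty .
\]
The limit flow is zero, and equality holds in \eqref{eq:lsc}. No subsequence of $(u^l)$ converges in $L^1(Q_T)$.
\end{Example}

The second example shows that Theorem \ref{thm:structure}(b) cannot be improved to the statement that $\lambda$ is carried by countably many times. It uses cusped drops joined by a double line, a configuration familiar from the relaxation of the elastica functional \cite{BDP}.

\begin{Example}\label{ex:cantor}
Let $n=1$, $N=2$ and $T=1$. Let $K\subset[0,1]$ be the Cantor set obtained by keeping the two outer fifths of each interval. Let $X-1$ be its Cantor function and $\varrho(t)=\dist(t,K)^{1/2}$. The gaps $J$ of $K$ satisfy $\sum_J|J|^{1/2}<\infty$, because $2<\sqrt5$. Hence $1/\varrho$ and $\varrho\dot\varrho^2=1/(4\varrho)$ are integrable.

Let $\Gamma$ be a simple loop, parametrized by a $C^2$ unit speed curve that leaves the origin with tangent $e_1$, stays in $\{x_1>0\}$, and returns to the origin with tangent $-e_1$. Put $\Gamma_t=X(t)e_1+\varrho(t)\Gamma$ and
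\[
 \mu_t=2\Ha^1\llcorner[-X(t)e_1,X(t)e_1]+\Ha^1\llcorner\big(\Gamma_t\cup(-\Gamma_t)\big).
\]
For $t\notin K$ the conormals cancel at the points $\pm X(t)e_1$, so $\mu_t$ has weak mean curvature, with $\int|H|^2\,d\mu_t=C/\varrho$. On each gap the segment is at rest and the loops are dilated about their cusps, so $\int|v|^2\,d\mu_t\le C\varrho\dot\varrho^2$. Thus $v,H\in L^2(\mu)$.

For $\eta\in C^1_b$, the function $t\mapsto\int_{\pm\Gamma_t}\eta\,d\Ha^1$ is continuous and vanishes on $K$. On the gaps it has the derivative $\int_{\pm\Gamma_t}(\partial_t\eta+\nabla\eta\cdot v-\eta\,v\cdot H)\,d\Ha^1$, which is integrable over $(0,1)$. It is therefore absolutely continuous, and the loops do not contribute to $\lambda$. The segment gives, for $\eta\in C^1_c(Q_T)$,
\[
 \lambda(\eta)=2\int_0^1\big(\eta(X(t)e_1,t)+\eta(-X(t)e_1,t)\big)\,dX(t).
\]
So $\mmmu$ is an $L^2$-flow without jumps in $(0,1)$, and $|\lambda^c|(\QQ)=4$. The same argument shows that the characteristic function $u$ of the two drops satisfies \eqref{eq:phase}, so that $(\mmmu,u)\in\M(1,\emptyset,\emptyset)$.
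\end{Example}

\appendix
\section{Results from geometric measure theory}

A rectifiable measure $\nu$ with tangent planes $P$ has \emph{weak mean curvature} $H\in L^1_{\rm loc}(\nu)$ if the first variation formula $\int\dv_PX\,d\nu=-\int H\cdot X\,d\nu$ holds for all $X\in C^1_c(\R^N;\R^N)$. We use the following results.

\begin{enumerate}
\item[(A1)] \cite[6.4]{Alla}. A sequence of integral varifolds in an open set, with locally uniformly bounded masses and first variations, has a subsequence that converges as varifolds to an integral varifold.

\item[(A2)] \cite[5.8]{Brak}. The weak mean curvature of an integral varifold satisfies $PH=0$ almost everywhere.

\item[(A3)] Let $\nu$ be an integral $n$-varifold in $\R^N$ with $H\in L^2_{\rm loc}(\nu)$. Then for $\nu$-almost all $x$, as $r\to0$,
\[
 \int_{B_r(x)}|P(x)^\perp(y-x)|^2\,d\nu(y)=O(r^{n+4}),\qquad\int_{B_r(x)}|P(y)-P(x)|^2\,d\nu(y)=O(r^{n+2}).
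\]
Indeed, $\nu$ is $C^2$-rectifiable by \cite[Theorem 1]{Men13}, and for $H\in L^2_{\rm loc}$ this is equivalent to the two estimates by \cite[Theorem 3.1]{Scha}. See also \cite[Theorem 2]{Men13} and \cite{Men10}.

\item[(A4)] \cite[Section 7]{Alla}, \cite[Section 18]{Simo}. If $\nu$ is an integral $n$-varifold with weak mean curvature and $0\le\psi\in C^1_c(\R^N)$, then $\|\psi\|_{L^{n/(n-1)}(\nu)}\le C\int(|\nabla\psi|+\psi|H|)\,d\nu$. For $n=1$ the norm is that of $L^\infty(\nu)$.

\item[(A5)] A Radon measure is $k$-rectifiable if almost everywhere it has a $k$-dimensional tangent plane with positive finite multiplicity \cite[Theorem 11.8]{Simo}. The same conclusion holds if its $k$-dimensional density exists and is positive and finite almost everywhere \cite{Prei}. Two $k$-rectifiable sets have the same approximate tangent planes $\Ha^k$-almost everywhere on their intersection \cite[Section 11]{Simo}.

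\item[(A6)] The Besicovitch covering theorem holds for the cylinders $C^1_r$, which are the balls of a norm \cite[2.8]{Fede}, and for the parabolic cylinders $C^2_r$ \cite{Itoh}. Hence, for any Radon measure $\mu$, almost every point is a Lebesgue point of a given function in $L^p(\mu)$ with respect to these cylinders, and a measure singular to $\mu$ has derivative zero $\mu$-almost everywhere \cite[2.9]{Fede}. For finite measures $\beta,\nu$ on $\R^N$ and $s>0$, the set where $\sup_r\beta(B_r(x))/\nu(B_r(x))>s$ has $\nu$-measure at most $C(N)\beta(\R^N)/s$ \cite[Theorem 2.19]{Matt}.
\end{enumerate}

\end{document}
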